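\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\age}{age}

\title[Homogeneous completely simple semigroups: a short proof]{A short proof of the classification of homogeneous completely simple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A completely simple semigroup is \textit{homogeneous} when each isomorphism between two of its finitely generated completely simple subsemigroups is the restriction of an automorphism. Quinn-Gregson classified the countable examples in terms of homogeneous groups. We give a short elementary proof of his theorem, based on the observation that homogeneity makes the rows of the sandwich matrix into a group. The proof needs no amalgamation, no classification of homogeneous graphs and no computer calculation.
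\end{abstract}

\maketitle

\section{Introduction}

Call a countable structure \textit{homogeneous} when its automorphisms induce all the isomorphisms between its finitely generated (f.g.) substructures. The notion goes back to Fra\"iss\'e, and its place in model theory is described in \cite[Chapter 6]{Hodges}. Among algebraic structures, homogeneous solvable groups and finite groups were studied by Cherlin and Felgner \cite{CF91,CF00}, semilattices by Droste, Kuske and Truss \cite{DKT}, and bands and inverse semigroups by Quinn-Gregson \cite{QGband,QGinv}.

A semigroup is \textit{completely simple} if its only ideal is itself and it has a minimal idempotent. Such a semigroup is a disjoint union of groups, and we include in its signature the operation $x\mapsto x^{-1}$ of inversion in these groups. The substructures are then the completely simple subsemigroups. By Rees' Theorem, a completely simple semigroup is given by a group $G$ and a \textit{sandwich matrix} over $G$.

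Quinn-Gregson \cite[Theorem 5.16]{QG} showed that the homogeneous examples are those in which $G$ is homogeneous, the entries of the normalised matrix form a characteristic subgroup of $G$, and the matrix is trivial, generic, or one of three exceptions, of sizes $2$, $3$ and $4$. His proof is the only one that we know of. It uses the classification of homogeneous edge-coloured bipartite graphs by Jenkinson, Seidel and Truss \cite{JST}, followed by a case analysis, and has a separate argument for matrices with infinitely many different entries. For the converse it uses two amalgamation arguments, together with a GAP computation for the three exceptions.

Our aim is to prove the same theorem from Rees' Theorem alone. The main step, Lemma \ref{lem:key}, shows that the rows of the matrix, restricted to finitely many columns and multiplied by constants, form a group which is invariant under all permutations of those columns. Dividing an element of this group by its image under a transposition, we find that the entries of a row can be prescribed freely as long as one column is left over. For an infinite matrix this is genericity. For a non-trivial finite matrix whose longer side is $m$ it gives $2^{m-2}\leq m$, and the three exceptions can be read off. They are the character tables of $\mathbb{Z}_2$, $\mathbb{Z}_3$ and $\mathbb{Z}_2^2$, and this description lets one short argument prove the converse in every case.

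The statements of the classification and of its corollaries are due to Quinn-Gregson. So is the idea of applying homogeneity to subsemigroups whose matrix has a single row; see \cite[Lemma 5.8 and Proposition 5.11]{QG}. The use of a transposition is borrowed from the familiar determination of the submodules of the natural permutation module of a symmetric group. What we add is the group structure on the rows, its use to treat all matrices at once, and the direct proof of the converse. No result of \cite{QG} is assumed.

The paper is arranged as follows. Section 2 fixes the terminology of ages and limits. In Section 3 we list the matrices that will occur and check their symmetry, and in Section 4 we describe isomorphisms in Rees coordinates. The classification is proved in Section 5, and applied to finite regular semigroups in Section 6.

All structures are countable, and maps are written on the right. We write $\epsilon$ for the identity of a group, $E(S)$ for the set of idempotents of $S$, and $\langle X\rangle$ for the substructure generated by $X$.

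\section{Background on homogeneity}

The f.g.\ structures that embed in a structure $A$ make up its \textit{age}, written $\age(A)$. Two homogeneous structures with the same age are isomorphic \cite[Theorem 6.1.2]{Hodges}, so a homogeneous structure is called the \textit{Fra\"iss\'e limit} of its age. We need this only to give a name to the generic examples.

\begin{remark}\label{rem:char}
Let $H$ be a characteristic subgroup of a homogeneous group $G$. Every embedding of a f.g.\ subgroup of $H$ into $G$ extends to an automorphism of $G$, and this automorphism preserves $H$. Hence $H$ is homogeneous, and it contains every subgroup of $G$ that belongs to $\age(H)$.
\end{remark}

\section{Homogeneous edge-coloured bipartite graphs as matrices}

A $\Lambda\times I$ matrix $P=(p_{\lambda,i})$ over a group $H$ is an $H$-colouring of the edges of the complete bipartite graph on $\Lambda$ and $I$. We use the language of matrices throughout. Call $P$ \textit{normalised} if it has a distinguished row and a distinguished column, both usually indexed by $0$, in which all entries are $\epsilon$. Deleting them leaves a matrix $P'$, whose graph is the one called $\Gamma(S)$ in \cite{QG}. Any matrix $P$ has a \textit{normalisation} $Q$ at any row $\mu$ and column $k$, given by
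\begin{equation}\label{eq:norm}
q_{\lambda,i}=p_{\lambda,k}^{-1}\,p_{\lambda,i}\,p_{\mu,i}^{-1}\,p_{\mu,k}.
\end{equation}

Let $P$ and $Q$ be any normalised matrices. A \textit{partial isomorphism} from $P$ to $Q$ is a pair of injections, $\alpha$ from a set $J\ni 0$ of columns of $P$ to the columns of $Q$, and $\beta$ from a set $M\ni 0$ of rows of $P$ to the rows of $Q$, such that
\[ 0\alpha=0,\qquad 0\beta=0,\qquad q_{\lambda\beta,i\alpha}=p_{\lambda,i}\quad(\lambda\in M,\ i\in J). \]
It is \textit{finite} if $J$ and $M$ are finite, and an \textit{isomorphism} if $\alpha$ and $\beta$ are bijections between the full index sets.

A normalised matrix over $H$ is \textit{$H$-generic} if $I$ and $\Lambda$ are infinite, every tuple in $H^J$ with $J\subseteq I\setminus\{0\}$ finite is the restriction of infinitely many rows, and the same holds with rows and columns interchanged. If $H\neq\{\epsilon\}$ then `infinitely many' may be replaced by `some', because prescribing $r$ further entries produces at least $2^r$ rows. As with the random graph, such a matrix exists for every $H$: if the entries of $P'$ are chosen independently from a fixed distribution with support $H$, then each of the countably many requirements holds almost surely.

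\begin{definition}\label{def:standard}
A normalised matrix $P$ over $H$ is \textit{standard} if, up to the order of its rows and columns, it is of one of the following types:
\begin{enumerate}
\item $H=\{\epsilon\}$, and $P$ has any size;
\item $H=\{\epsilon,a\}\cong\mathbb{Z}_2$ and $P'=(a)$;
\item $H=\{\epsilon,a,a^{-1}\}\cong\mathbb{Z}_3$ and $P'=\begin{pmatrix}a&a^{-1}\\ a^{-1}&a\end{pmatrix}$;
\item $H=\{\epsilon,a\}\cong\mathbb{Z}_2$ and $P'=\begin{pmatrix}\epsilon&a&a\\ a&\epsilon&a\\ a&a&\epsilon\end{pmatrix}$;
\item $H\neq\{\epsilon\}$ and $P$ is $H$-generic.
\end{enumerate}
\end{definition}

In each case $H$ is exactly the set of entries of $P$. Part (i) of the next lemma is well known (cf.\ \cite{JST}).

\begin{lemma}\label{lem:standard}
Let $P$ be a standard matrix over $H$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every finite partial isomorphism from $P$ to $P$ extends to an isomorphism.
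\item Normalising $P$ at any row and column, or applying an automorphism of $H$ to its entries, gives a matrix isomorphic to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for type (1).

In types (2), (3) and (4), index the rows and the columns by $V=\mathbb{F}_2$, $\mathbb{F}_3$ and $\mathbb{F}_2^2$, respectively. Then $p_{x,y}=a^{b(x,y)}$, where $b$ is the bilinear form $xy$ in the first two cases and $x_1y_2+x_2y_1$ in the third. Normalising at row $\mu$ and column $k$ changes the exponent to $b(x-\mu,y-k)$, and an automorphism of $H$ changes it to $b(\pm x,y)$. This proves (ii). For (i), note that $P'$ has one value on the diagonal and a different value off it. So a partial isomorphism $(\alpha,\beta)$ satisfies $x=y\Leftrightarrow x\beta=y\alpha$ for $x\in M$ and $y\in J$. Thus $\alpha\cup\beta$ is a partial permutation of $V$ fixing $0$. If $\pi$ is any permutation extending it, then $(\pi,\pi)$ is an isomorphism.

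For type (5), consider a finite partial isomorphism $(\alpha,\beta)$ from $P$ to an $H$-generic matrix $Q$. We can add any row $\lambda$ to its domain, by choosing an unused row of $Q$ with entry $p_{\lambda,j}$ in column $j\alpha$ for all $j\in J$. The same goes for columns, and for the range. By going back and forth, $(\alpha,\beta)$ extends to an isomorphism. This proves (i), and taking $J=M=\{0\}$ shows that all $H$-generic matrices are isomorphic.

It remains to see that the operations in (ii) preserve genericity. For a normalised matrix, the condition on rows is equivalent to the following: for every finite $J\subseteq I$ and every $t\in H^J$, infinitely many rows agree on $J$ with $t$ up to a constant left factor from $H$. (We may assume $0\in J$, and the factor is then $t_0^{-1}$.) This condition does not refer to the distinguished row or column. It is preserved by automorphisms of $H$, and by multiplying rows on the left and columns on the right by elements of $H$, as in \eqref{eq:norm}. The condition on columns is dual.
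\end{proof}

\section{Isomorphisms between completely simple semigroups}

Given a $\Lambda\times I$ matrix $P$ over a group $G$, the \textit{Rees matrix semigroup} $\mathcal{M}[G;I,\Lambda;P]$ is the set $I\times G\times\Lambda$ with the product
\[ (i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda,j}h,\mu). \]

\begin{theorem}[Rees; see {\cite[Theorem 3.3.1]{Howie}}]
Up to isomorphism, the completely simple semigroups are exactly the Rees matrix semigroups.
\end{theorem}

The idempotents are the elements $f=(k,p_{\mu,k}^{-1},\mu)$. For such an $f$, and with $Q$ as in \eqref{eq:norm}, the map
\[ \mathcal{M}[G;I,\Lambda;P]\to\mathcal{M}[G;I,\Lambda;Q],\qquad (i,g,\lambda)\mapsto(i,\,p_{\mu,k}^{-1}p_{\mu,i}\,g\,p_{\lambda,k},\,\lambda) \]
is an isomorphism taking $f$ to $(k,\epsilon,\mu)$. We call it \textit{normalising at $f$}. So we may work with normalised matrices, and move any idempotent to $e=(0,\epsilon,0)$. Reversing the multiplication replaces $G$ by its opposite group and $P$ by its transpose, so statements about rows have duals for columns.

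Once $e$ is fixed, substructures and embeddings can be read off coordinate by coordinate. This is a special case of the usual isomorphism theorem \cite[Section 3.4]{Howie}, and has a direct proof.

\begin{lemma}\label{lem:coord}
Let $S$ and $S^*$ be Rees matrix semigroups over $G$ with normalised matrices $P$ and $Q$, and let $T$ be a substructure of $S$ containing $e$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $T=J\times K\times M$, where $K$ is a subgroup of $G$ containing $p_{\lambda,i}$ for all $\lambda\in M$ and $i\in J$. If $T$ is f.g., then $J$ and $M$ are finite and $K$ is f.g.
\item The embeddings $T\to S^*$ taking $e$ to $e$ are exactly the maps
\[ [\alpha,\theta,\beta]\colon(i,g,\lambda)\mapsto(i\alpha,g\theta,\lambda\beta), \]
where $\theta\colon K\to G$ is an embedding, $\alpha$ and $\beta$ are injections taking $0$ to $0$, and $q_{\lambda\beta,i\alpha}=p_{\lambda,i}\theta$ for all $\lambda\in M$ and $i\in J$.
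\end{enumerate}
\end{lemma}

\begin{proof}
For $t=(i,g,\lambda)$ we have
\[ t=(i,\epsilon,0)(0,g,0)(0,\epsilon,\lambda)\qquad\text{and}\qquad(0,\epsilon,\lambda)(i,\epsilon,0)=(0,p_{\lambda,i},0). \]
The three factors of $t$ are $te(ete)^{-1}$, $ete$ and $(ete)^{-1}et$. So they lie in $T$ whenever $t$ does, and an embedding fixing $e$ takes them to the three factors of the image of $t$. This gives the form of $T$ and of the embedding, and the second identity gives the conditions on the entries. Conversely, each $[\alpha,\theta,\beta]$ is clearly an embedding. Finally, if $T=\langle X\rangle$, then $J$ and $M$ consist of the indices occurring in $X$, and $K$ is generated by the middle coordinates of $X$ and the entries $p_{\lambda,i}$ with $\lambda\in M$ and $i\in J$.
\end{proof}

\section{Homogeneous completely simple semigroups}

Throughout this section $S=\mathcal{M}[G;I,\Lambda;P]$ with $P$ normalised, and $H$ is the set of entries of $P$. We prove the following result, and then translate it into the form given in \cite{QG}.

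\begin{theorem}\label{thm:main}
The semigroup $S$ is homogeneous if and only if $G$ is homogeneous, $H$ is a characteristic subgroup of $G$, and $P$ is a standard matrix over $H$.
\end{theorem}

\subsection{Determining the sandwich matrix}

In this subsection $S$ is homogeneous. Then so is $G\cong eSe$: an isomorphism between f.g.\ subgroups of $eSe$ extends to an automorphism of $S$, which fixes $e$ and hence preserves $eSe$.

For a finite set $J$ with $0\in J\subseteq I$, put
\[ W_J=\{(gp_{\lambda,j})_{j\in J}: g\in G,\ \lambda\in\Lambda\}\subseteq G^J. \]
This set contains the constant tuples. Its elements with $\epsilon$ in position $0$ are exactly the restrictions to $J$ of the rows of $P$.

\begin{lemma}\label{lem:key}
The set $W_J$ is a subgroup of $G^J$. It is invariant under all permutations of $J$, and under $\Aut(G)$ acting on all coordinates at once.
\end{lemma}

\begin{proof}
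Take $u,v\in W_J$, say $u_j=gp_{\lambda,j}$ and $v_j=hp_{\mu,j}$. Let $\sigma$ be a permutation of $J$, let $\theta\in\Aut(G)$, and let $K=\langle u_jv_j^{-1}:j\in J\rangle$. The elements
\[ [j,x]=(j,\,v_j^{-1}xh,\,\mu)\qquad(j\in J,\ x\in K) \]
multiply by the rule $[j,x][k,y]=[j,xy]$. Hence they form a f.g.\ substructure of $S$, and $[j,x]\mapsto(j\sigma,x\theta,0)$ is an embedding of it into $S$. Extend this to an automorphism $\phi$ of $S$. The element $s=(0,v_0^{-1}g,\lambda)$ satisfies
\[ s\,[j,\epsilon]=[0,u_jv_j^{-1}]\qquad(j\in J). \]
Write $s\phi=(i,z,\nu)$. Applying $\phi$ and comparing middle coordinates, we get
\[ zp_{\nu,j\sigma}=(u_jv_j^{-1})\theta\qquad(j\in J). \]
So $W_J$ contains the tuple with $(u_jv_j^{-1})\theta$ in position $j\sigma$. Taking $\sigma$ and $\theta$ to be identity maps shows that $W_J$ is a subgroup, and taking $v$ to be the identity tuple gives the invariance.
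\end{proof}

For distinct $j,k\in J$, let $d_{j,k}(h)\in G^J$ have $h$ in position $j$, $h^{-1}$ in position $k$, and $\epsilon$ elsewhere.

\begin{corollary}\label{cor:rows}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item $H$ is a characteristic subgroup of $G$, and each column $j\neq 0$ contains all of $H$.
\item $d_{j,k}(h)\in W_J$ for all $h\in H$ and all distinct $j,k\in J$.
\item If $J\neq I$, then every $t\in H^J$ with $t_0=\epsilon$ is the restriction of a row of $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The restrictions of the rows to $J$ form a subgroup of $W_J$ which is invariant under $\Aut(G)$ and under the permutations fixing $0$. Taking $J=\{0,j,k\}$, we see that all columns other than $0$ have the same set of entries, and that this set is a characteristic subgroup. (If $I=\{0\}$, then $H=\{\epsilon\}$.)

(ii) By (i) and invariance under permutations, some $w\in W_J$ has $w_j=\epsilon$ and $w_k=h$. Swapping these two coordinates gives $w'\in W_J$, and $w'w^{-1}=d_{j,k}(h)$.

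(iii) Choose $k\in I\setminus J$. The product of the tuples $d_{j,k}(t_j)$ for $j\in J$, in any order, lies in $W_{J\cup\{k\}}$ and agrees with $t$ on $J$. It has $\epsilon$ in position $0$, so it is the restriction of a row.
\end{proof}

\begin{proposition}\label{prop:nec}
The matrix $P$ is standard over $H$.
\end{proposition}

\begin{proof}
We may assume that $H\neq\{\epsilon\}$. Put $m=|I|$ and $n=|\Lambda|$. Transposes of standard matrices are standard, so by duality we may also assume that $n\leq m$.

If $m$ is infinite, then so is $n$ by Corollary \ref{cor:rows}(iii). That statement and its dual now say that $P$ is $H$-generic.

If $m$ is finite, then parts (i) and (iii) of Corollary \ref{cor:rows}, the latter with $|J|=m-1$, give
\[ 2\leq|H|\leq n\leq m\qquad\text{and}\qquad|H|^{m-2}\leq n. \]
Hence $2^{m-2}\leq m$, and so $m\leq 4$. Write $I=\{0,\dots,m-1\}$. By Corollary \ref{cor:rows}(ii), each $d_{j,k}(h)$ with $j,k\neq 0$ and $h\in H$ is a row of $P$.

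If $m=2$, then $|H|=n=2$, and $P$ has type (2).

If $m=4$, then $|H|=2$ and $n=4$. With $H=\{\epsilon,a\}$, the rows other than $0$ must be $d_{2,3}(a)$, $d_{1,3}(a)$ and $d_{1,2}(a)$, so $P$ has type (4).

Finally let $m=3$. If $H=\{\epsilon,a\}$, then $W_I$ contains $(a,a,a)$ and all $d_{j,k}(a)$. These generate $H^3$, so $P$ has four distinct rows, contrary to $n\leq 3$. Hence $|H|=n=3$, the rows are the three tuples $d_{1,2}(h)$, and $P$ has type (3).
\end{proof}

This proves the forward direction of Theorem \ref{thm:main}. The next result is the other direction.

\subsection{The converse}

\begin{proposition}\label{prop:suff}
If $G$ is homogeneous, $H$ is a characteristic subgroup of $G$, and $P$ is standard over $H$, then $S$ is homogeneous.
\end{proposition}

\begin{proof}
Let $\phi$ be an isomorphism between f.g.\ substructures of $S$, and let $f$ be an idempotent in its domain. Normalise $S$ at $f$ and at $f\phi$, obtaining Rees matrix semigroups $S_1$ and $S_2$ with matrices $Q_1$ and $Q_2$. Then $\phi$ becomes an embedding of a f.g.\ substructure of $S_1$ into $S_2$ which takes $e$ to $e$, and we must extend it to an isomorphism $S_1\to S_2$.

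By Lemma \ref{lem:coord} we have $\phi=[\alpha,\theta,\beta]$, where $\alpha$ and $\beta$ have finite domains and $\theta$ has a f.g.\ domain. Extend $\theta$ to $\bar\theta\in\Aut(G)$, and let $Q_1\bar\theta$ be the result of applying $\bar\theta$ to the entries of $Q_1$. Then $(\alpha,\beta)$ is a finite partial isomorphism from $Q_1\bar\theta$ to $Q_2$. Since $\bar\theta$ preserves $H$, both matrices are isomorphic to $P$ by Lemma \ref{lem:standard}(ii). So by Lemma \ref{lem:standard}(i), $(\alpha,\beta)$ extends to an isomorphism $(\bar\alpha,\bar\beta)$ between them. Now $[\bar\alpha,\bar\theta,\bar\beta]$ is an isomorphism $S_1\to S_2$ extending $\phi$.
\end{proof}

\subsection{The generic case as a Fra\"iss\'e limit}

Following \cite{QG}, let $\mathcal{CS}(G;H)$ consist of the f.g.\ completely simple semigroups isomorphic to some $\mathcal{M}[K;J,M;Q]$, where $K\in\age(G)$, the matrix $Q$ is normalised, and its entries generate a member of $\age(H)$.

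\begin{lemma}\label{lem:age}
If $G$ is homogeneous, $H$ is a characteristic subgroup of $G$, and $P$ is $H$-generic, then $\age(S)=\mathcal{CS}(G;H)$.
\end{lemma}

\begin{proof}
Given a f.g.\ substructure of $S$, normalise at one of its idempotents. The entries of the matrix remain in $H$, so the substructure lies in $\mathcal{CS}(G;H)$ by Lemma \ref{lem:coord}(i).

Conversely, take $T=\mathcal{M}[K;J,M;Q]$ as in the definition, so that $J$ and $M$ are finite. We may assume that $K\leq G$, and then the entries of $Q$ lie in $H$ by Remark \ref{rem:char}. Choose any injection $\alpha\colon J\to I$ with $0\alpha=0$. Genericity supplies distinct rows $\lambda\beta$ of $P$ ($\lambda\in M$), with $0\beta=0$, such that $p_{\lambda\beta,j\alpha}=q_{\lambda,j}$ for all $j\in J$. Then $(j,g,\lambda)\mapsto(j\alpha,g,\lambda\beta)$ embeds $T$ in $S$.
\end{proof}

We can now state the classification. Recall that a \textit{rectangular band} is a set $I\times\Lambda$ with the product $(i,\lambda)(j,\mu)=(i,\mu)$.

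\begin{theorem}[{\cite[Theorem 5.16]{QG}}]\label{thm:classify}
The homogeneous completely simple semigroups are, up to isomorphism, exactly the following, where $G$ is any homogeneous group and $H$ is a characteristic subgroup of $G$:
\begin{enumerate}
\item $G\times B$, where $B$ is a rectangular band;
\item $\mathcal{M}[G;I,\Lambda;P]$, where $H\cong\mathbb{Z}_2$ and $P$ is the $2\times2$ matrix of Definition \ref{def:standard}(2);
\item $\mathcal{M}[G;I,\Lambda;P]$, where $H\cong\mathbb{Z}_3$ and $P$ is the $3\times3$ matrix of Definition \ref{def:standard}(3);
\item $\mathcal{M}[G;I,\Lambda;P]$, where $H\cong\mathbb{Z}_2$ and $P$ is the $4\times4$ matrix of Definition \ref{def:standard}(4);
\item $\mathcal{M}[G;I,\Lambda;P]$ with $P$ an $H$-generic matrix, which is the Fra\"iss\'e limit of $\mathcal{CS}(G;H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to a normalised Rees matrix representation. When $H=\{\epsilon\}$ the semigroup is $G\times(I\times\Lambda)$, which is case (1), and this includes case (5) for trivial $H$. The last assertion in (5) follows from Lemma \ref{lem:age}.
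\end{proof}

The other characterisation in \cite{QG} is an immediate consequence.

\begin{corollary}[{\cite[Theorem 5.2]{QG}}]
The semigroup $S$ is homogeneous if and only if $G$ and $\langle E(S)\rangle$ are homogeneous and $H$ is a characteristic subgroup of $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, both conditions imply that $G$ is homogeneous and that $H$ is a characteristic subgroup, so assume this. Then $\langle E(S)\rangle=\mathcal{M}[H;I,\Lambda;P]$, because the right-hand side contains all idempotents and
\[ (i,p_{\mu,j},\lambda)=(i,\epsilon,0)(0,\epsilon,\mu)(j,\epsilon,0)(0,\epsilon,\lambda). \]
The group $H$ is homogeneous by Remark \ref{rem:char}. So by Theorem \ref{thm:main}, each of $S$ and $\langle E(S)\rangle$ is homogeneous exactly when $P$ is standard.
\end{proof}

\section{Finite homogeneous semigroups}

Finally we drop inversion from the signature, and recover the description of the finite regular examples from \cite[Section 6]{QG}. A semigroup $S$ is \textit{regular} if for each $x\in S$ there is $y\in S$ with $xyx=x$. The finite homogeneous groups are listed in \cite{CF00}.

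\begin{corollary}
A finite regular semigroup is homogeneous as a semigroup if and only if it is isomorphic to one of those in cases (1)--(4) of Theorem \ref{thm:classify}.
\end{corollary}

\begin{proof}
In a finite completely simple semigroup $x^{-1}$ is a positive power of $x$, so the two signatures give the same notion of homogeneity. It therefore suffices to show that a finite regular homogeneous semigroup $S$ is completely simple. The minimal ideal $N$ of $S$ is finite and simple, hence completely simple, and it is invariant under $\Aut(S)$. By homogeneity $\Aut(S)$ is transitive on $E(S)$, so $E(S)\subseteq N$. If $x=xyx$ then $xy$ is idempotent, and so $x\in N$. Thus $S=N$.
\end{proof}

\end{document}
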